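\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsthm, amsmath, amssymb, mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
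\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\LiA}{\operatorname{Li}_A}
\newcommand{\Hilb}{\operatorname{Hilb}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Algebraic relations among Thakur's multiple zeta values over $\mathbb{F}_q$ and over $\mathbb{F}_q[\theta]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the $\mathbb{F}_q$-algebra generated by Thakur's multiple zeta values is a determinantal ring: all algebraic relations among a minimal set of generators follow from the $2\times 2$ minors of one matrix with two rows.
We determine the numbers of generators, relations and higher syzygies in every weight.
We also study the integral structure.
For $N\ge q$ and a ring $R$ between $\mathbb{F}_q[\theta]$ and $\mathbb{F}_q(\theta)$, the values of weight at most $N$ generate a polynomial $R$-algebra if and only if every prime of norm at most $N+1$ is invertible in $R$.

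The proofs show that the carry relations define a flat family of complete intersections over the projective line.
The $\mathbb{F}_q$-algebra of multiple zeta values is its ring of global sections.
\end{abstract}

\section{Introduction}

A \emph{tuple} is a finite, possibly empty, sequence $\fs=(s_1,\ldots,s_k)$ of positive integers.
Its \emph{depth} is $k$ and its \emph{weight} is $\wt(\fs)=s_1+\cdots+s_k$.
We write $\cI$ for the set of tuples.
All algebras are commutative and graded by weight, and $\Hilb(M)=\sum_w (\dim M_w)x^w$.

\subsection{Classical multiple zeta values}

The real numbers $\zeta(\fs)=\sum_{n_1>\cdots>n_k\ge1}n_1^{-s_1}\cdots n_k^{-s_k}$, where $s_1>1$, are the multiple zeta values (MZVs).
Their $\mathbb{Q}$-span is an algebra, so one may ask both for a linear basis and for generators and relations.
The conjectures of Zagier and Hoffman answer the first question.
The expected answer to the second is that the algebra is a polynomial ring.
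Both answers are correct for motivic MZVs by the work of Brown \cite{Brown}, and both are open for the real numbers.
This paper concerns the second question in positive characteristic.

\subsection{Thakur's multiple zeta values}

Let $q$ be a power of a prime $p$.
Put $A=\Fq[\theta]$, $K=\Fq(\theta)$ and $D_1=\theta^q-\theta$.
Thakur's MZVs \cite{Thakur2004} are the series
\[
\zeta_A(\fs)=\sum_{\substack{a_1,\ldots,a_k\in A\text{ monic}\\ \deg a_1>\cdots>\deg a_k}}\frac{1}{a_1^{s_1}\cdots a_k^{s_k}}\in\Fq(\!(1/\theta)\!).
\]
For a ring $\Fq\subset R\subset K$, let $\cZ_w^{(R)}$ be the $R$-span of those of weight $w$.
By Thakur's product formula \cite{Thakur2010} and Chang's direct sum theorem \cite{Chang}, the $R$-span of all of them is a graded algebra $\cZ^{(R)}=\bigoplus_{w\ge0}\cZ_w^{(R)}$.
Let $\cZ^{(R)}[N]$ be the $R$-subalgebra generated by the MZVs of weight at most $N$.

Over $K$, both questions have been answered.

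\begin{theorem}[Chang--Chen--Mishiba \cite{CCM}, Im--Kim--Le--Ngo Dac--Pham \cite{IKLNP}]\label{thm_K}
The numbers $d_w^{(K)}=\dim_K\cZ_w^{(K)}$ have the generating function
\[
h_K(x)=\sum_{w\ge0}d_w^{(K)}x^w=\frac{(1-x)(1-x^q)}{1-2x+x^{q+1}}.
\]
\end{theorem}

Define integers $a_w$ by
\begin{equation}\label{def_a}
\prod_{w\ge1}(1-x^w)^{-a_w}=h_K(x).
\end{equation}

\begin{theorem}[Lai \cite{Lai}]\label{thm_Lai}
$\cZ^{(K)}$ is a polynomial algebra on homogeneous generators, of which $a_w$ have weight $w$.
\end{theorem}

Over the constant field, Thakur \cite{Thakur2009} expected no linear relations at all.
In that case $\cZ^{(\Fq)}$ would also be a polynomial algebra.
However, Im, Kim and Ngo Dac \cite{IKN} found a relation in weight $2q+1$.
Hu, Huang, Lai and Li then described all $\Fq$-linear relations by means of their quadruple-carry relations and obtained the following formula; see \cite{Hu} for a second proof.

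\begin{theorem}[{Hu--Huang--Lai--Li \cite[Theorem 1.7]{HHLL}}]\label{thm_HHLL}
We have
\[
\Hilb\big(\cZ^{(\Fq)}\big)=1+\frac{x(1-x^q)(1-2x+x^q)}{(1-2x+x^{q+1})^2}
=h_K(x)+\frac{x^q(1-x)^2}{(1-2x+x^{q+1})^2}.
\]
\end{theorem}

These results leave open the ring structure of $\cZ^{(\Fq)}$ and of $\cZ^{(A)}$.

\subsection{Main results}

Define integers $e_w$ by
\begin{equation}\label{def_e}
\sum_{w\ge1}\frac{e_wx^w}{1-x^w}=\frac{x^q(1-x)}{(1-x^q)(1-2x+x^{q+1})}.
\end{equation}

\begin{theorem}\label{thm_Fq}
The algebra $\cZ^{(\Fq)}$ has a minimal generating set $z=(z_1,z_2,\ldots)$ consisting of MZVs, of which exactly $a_w+e_w$ have weight $w$.
Let $P=\Fq[Y_1,Y_2,\ldots]$ with $\wt(Y_i)=\wt(z_i)$.
There is a matrix
\begin{equation}\label{matrix}
\begin{pmatrix}F_1&F_2&F_3&\cdots\\ G_1&G_2&G_3&\cdots\end{pmatrix}
\end{equation}
over $P$ with homogeneous columns, exactly $e_w$ of weight $w$, such that $G_j(z)=D_1F_j(z)$ for all $j$ and the following hold.
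\begin{enumerate}
\item[\textup{(1)}] Evaluation at $z$ induces an isomorphism
\[
P/(F_iG_j-F_jG_i: i<j)\overset{\sim}{\longrightarrow}\cZ^{(\Fq)}.
\]
\item[\textup{(2)}] For $N\ge q$, the variables and columns of weight at most $N$ present $\cZ^{(\Fq)}[N]$ in the same way.
This ring is Cohen--Macaulay of dimension $1+\sum_{w\le N}a_w$.
\item[\textup{(3)}] In both cases the Eagon--Northcott complex of the matrix is the minimal free resolution.
Thus, for $i\ge1$,
\[
\sum_w\dim\operatorname{Tor}_i^P\big(\cZ^{(\Fq)},\Fq\big)_w\,x^w=i\cdot[y^{i+1}]\prod_{w\ge1}(1+yx^w)^{e_w}.
\]
\end{enumerate}
\end{theorem}

In words, $\theta^q-\theta$ can be written in many ways as a ratio of two polynomials in the $z_i$, and equating these ratios yields every algebraic relation over $\Fq$.

A \emph{prime} of $A$ means a monic irreducible polynomial $v$, and its norm is $|v|=q^{\deg v}$.
Our second result shows that Theorem \ref{thm_Lai} fails modulo every prime, and gives the exact weight at which it fails.

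\begin{theorem}\label{thm_A}
With the same matrix \eqref{matrix}, the following hold.
\begin{enumerate}
\item[\textup{(1)}] We have $\cZ^{(A)}\cong(P\otimes A)/(G_j-D_1F_j: j\ge1)$.
These equations form a regular sequence modulo every prime.
\item[\textup{(2)}] For every prime $v$ and every $\xi\in\cZ^{(A)}$ of positive weight, $\xi^{|v|}\in v\cZ^{(A)}$.
\item[\textup{(3)}] Let $N\ge q$ and $A\subset R\subset K$.
Then $\cZ^{(R)}[N]$ is a polynomial $R$-algebra if and only if every prime $v$ with $|v|\le N+1$ is invertible in $R$.
\end{enumerate}
\end{theorem}

\begin{example}
For $q=2$ the first values are
\[
\begin{array}{l|cccccccc}
w&1&2&3&4&5&6&7&8\\ \hline
\text{generators over }K&1&0&1&1&2&2&4&5\\
\text{generators over }\Fq&1&1&2&3&6&8&16&23\\
\text{relations over }\Fq&0&0&0&0&1&2&6&11
\end{array}
\]
Take $\zeta_A(1)$, $\zeta_A(1,1)$, $\zeta_A(1,2)$, $\zeta_A(1,1,1)$ as the first generators.
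The first two columns may be chosen to have the values
\[
\begin{pmatrix}\zeta_A(1,1)&\zeta_A(1,2)\\ \zeta_A(1)^2&\zeta_A(1)^3+\zeta_A(1,2)\end{pmatrix}.
\]
The vanishing of this determinant is the relation of weight $5$.
The second column says that $\zeta_A(1)^3=(\theta^2+\theta+1)\zeta_A(1,2)$, which shows the prime of norm $4$ appearing in weight $3$.
\end{example}

\begin{remark}
For every $q$ we have $e_w=0$ for $w<q$ and $e_q=e_{q+1}=1$.
The first minor therefore has weight $2q+1$, the weight of the relation in \cite{IKN}.
Theorem \ref{thm_Fq} also explains the squared denominator in Theorem \ref{thm_HHLL}: it comes from a logarithmic derivative, see \eqref{eqn_euler}.
\end{remark}

\begin{remark}
Any MZVs that form a basis modulo products can serve as the $z_i$, and the columns are then found by linear algebra in each weight.
We do not obtain a closed combinatorial rule for these choices.
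\end{remark}

\subsection{Structure of this paper and notation}

In Section \ref{sec_sheaf}, we build a sheaf of algebras $\cE$ on $\bbP^1$ from the carry relations.
Section \ref{sec_ci} shows that its fibers are complete intersections, and Section \ref{sec_eq} deduces global equations for $\cE$.
Theorem \ref{thm_Fq} is proved in Section \ref{sec_Fq}.
Section \ref{sec_v} examines the fibers at the primes of $A$ more closely and proves Theorem \ref{thm_A}.

\medskip
\noindent\textbf{Notation}:
\begin{align*}
\sS&=\text{the $\Fq$-algebra of formal sums of tuples, with the stuffle product $*$};\\
X&=\text{the tuple $(q-1)$, as an element of $\sS$};\\
\sS_k,\ P_k&=\sS\otimes k,\ P\otimes k,\text{ for a field $k\supset\Fq$};\\
M_+&=\text{the part of positive weight of a graded algebra $M$};\\
\bbP^1&=\operatorname{Proj}\Fq[T_0,T_1],\text{ with $T_1/T_0$ identified with $D_1$};\\
\ell_n&=\textstyle\prod_{i=1}^n(\theta-\theta^{q^i}),\qquad D_n=\prod_{i=0}^{n-1}(\theta^{q^n}-\theta^{q^i}).
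\end{align*}

\section{Carry relations and a sheaf of algebras on $\bbP^1$}\label{sec_sheaf}

\subsection{Carry relations}

Let $u_0,u_1,\ldots$ be indeterminates.
We identify a tuple $\fs$ with the series
\[
\sum_{n_1>\cdots>n_k\ge0}u_{n_1}^{s_1}\cdots u_{n_k}^{s_k}.
\]
Then $\sS$ is the ring of quasi-symmetric functions, and $*$ is the product of series.
It is a Hopf algebra for the deconcatenation coproduct $\Delta\fs=\sum_{\fs=(\fs',\fs'')}\fs'\otimes\fs''$; see \cite{Hoffman}.
Substituting $u_n=1/\ell_n$ gives a ring homomorphism $\LiA$, which sends a tuple to its Carlitz multiple polylogarithm value.
By \cite[Theorem 3.1]{IKN},
\begin{equation}\label{eqn_span}
\LiA(\sS_w)=\cZ_w^{(\Fq)}.
\end{equation}

A subscript, as in $\fs_{\le n}$, $\fs_{>n}$ or $\fs_{(m,n]}$, restricts all summation indices to the given range.
A \emph{cut function} is a linear combination of functions $n\mapsto\fh_{>n}\ft_{\le n}$ with $\fh,\ft\in\cI$.
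Cut functions form a ring.
This ring contains the constant functions with values in $\sS$, because $\fs=\sum_{\fs=(\fs',\fs'')}\fs'_{>n}\fs''_{\le n}$.
For a cut function $g$, put
\[
\bC(g)=\sum_{n\ge0}u_n^q\,g(n),\qquad \bU(g)=\sum_{n\ge0}u_{n+1}X_{\le n}\,g(n).
\]
When $g(n)=\fh_{>n}\ft_{\le n}$, we write $\bC(\fh,\ft)$ and $\bU(\fh,\ft)$.
Explicitly,
\[
\bC(\fh,\ft)=(\fh,q,\ft)+(\fh,{}^{q+}\ft),\qquad
\bU(\fh,\ft)=(\fh,1,X*\ft)+(\fh^{+},X*\ft).
\]
Here ${}^{q+}\ft$ is $\ft$ with $q$ added to its first entry, and $\fh^+$ is $\fh$ with $1$ added to its last entry.
The second term of $\bC$ is omitted if $\ft=\emptyset$, and that of $\bU$ is omitted if $\fh=\emptyset$.
The carry relations of Im--Kim--Ngo Dac (\cite[Proposition 4.3]{IKN}, \cite[Lemma 2.1]{HHLL}) state that
\begin{equation}\label{eqn_carry}
\LiA(\bC(\fh,\ft))+D_1\LiA(\bU(\fh,\ft))=0\qquad(\fh,\ft\in\cI).
\end{equation}

\subsection{The sheaf $\cE$}

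\begin{definition}
Let $\cE_w$ be the cokernel of the map of sheaves on $\bbP^1$
\[
\bigoplus_{\wt(\fh)+\wt(\ft)+q=w}\cO(-1)\longrightarrow\sS_w\otimes\cO
\]
with components $T_0\bC(\fh,\ft)+T_1\bU(\fh,\ft)$.
Put $\cE=\bigoplus_{w\ge0}\cE_w$.
\end{definition}

Since $\fs*\bC(g)=\bC(\fs g)$ and $\fs*\bU(g)=\bU(\fs g)$, the images of these maps form an ideal.
So $\cE$ is a sheaf of graded algebras.
Its fiber at a point $(\alpha:\beta)\in\bbP^1(k)$ is
\begin{equation}\label{eqn_fiber}
M=\sS_k/I,\qquad I=\operatorname{Span}_k\{\alpha\bC(\fh,\ft)+\beta\bU(\fh,\ft):\fh,\ft\in\cI\}.
\end{equation}

\begin{proposition}\label{prop_bundle}
Each $\cE_w$ is a globally generated vector bundle of rank $d_w^{(K)}$.
The map $\LiA$ induces isomorphisms of algebras
\[
H^0(\bbP^1,\cE)\cong\cZ^{(\Fq)},\qquad
H^0(\{T_0\ne0\},\cE)\otimes_{\Fq[D_1]}A\cong\cZ^{(A)},
\]
and identifies the fiber at $(1:D_1)\in\bbP^1(K)$ with $\cZ^{(K)}$.
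\end{proposition}

\begin{proof}
Let $w\ge1$.
We first show that $\dim I_w\ge2^{w-1}-d_w^{(K)}$ at every point.
For $\alpha=0$ this is \cite[Lemma 5.3]{HHLL}, which gives exactly this lower bound for the span of the $\bU(\fh,\ft)$ of weight $w$.

For $\alpha\ne0$, order tuples by depth and then lexicographically.
The smallest tuple in $\alpha\bC(\fh,\ft)+\beta\bU(\fh,\ft)$ is $(\fh,{}^{q+}\ft)$, or $(\fh,q)$ if $\ft=\emptyset$; see \cite[Remark 2.4]{HHLL}.
Restrict to those $\fh$ whose entries are at most $q$.
The smallest tuples are then distinct, and there are $2^{w-1}-d_w^{(K)}$ of them in weight $w$; see \cite[\S3.1]{HHLL}.

Hence every fiber of $\cE_w$ has dimension at most $d_w^{(K)}$.
By \eqref{eqn_span} and \eqref{eqn_carry}, the fiber at $(1:D_1)$ maps onto $\cZ_w^{(K)}$, so this map is an isomorphism.
That point lies over the generic point of $\bbP^1$.
By semicontinuity all fibers have dimension $d_w^{(K)}$, and $\cE_w$ is locally free.

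The kernel of $\sS_w\otimes\cO\to\cE_w$ is a quotient of a sum of copies of $\cO(-1)$, so its $H^1$ vanishes.
Thus $\sS_w\to H^0(\cE_w)$ is onto.
Since $\cE_w$ is torsion-free, $H^0(\cE_w)$ embeds in $\cZ_w^{(K)}$, and its image is $\cZ_w^{(\Fq)}$ by \eqref{eqn_span}.
Likewise, $H^0(\{T_0\neq0\},\cE_w)\otimes A$ is a torsion-free $A$-module generated by $\sS_w$, so it is identified with $\cZ_w^{(A)}$.
\end{proof}

\section{The fibers are complete intersections}\label{sec_ci}

In this section $k$ is a finite field and $M$ is the fiber \eqref{eqn_fiber} at a point of $\bbP^1(k)$.
Put $H=M/XM$.
For $\alpha\ne0$, the next lemma follows from a theorem of Mishiba \cite{Mishiba}; see also the coproduct formula in \cite[\S2]{Lai}.
We repeat the computation because we also need the point at infinity.

\begin{lemma}\label{lem_hopf}
The coproduct $\Delta$ makes $H$ a connected graded Hopf algebra and $M$ a right $H$-comodule algebra.
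\end{lemma}

\begin{proof}
Each tuple in $\bC(\fh,\ft)$ or $\bU(\fh,\ft)$ has a distinguished entry, the one containing the inserted $q$ or $1$.
Separate the cuts before this entry from the cuts after it.
Using $\Delta X=X\otimes1+1\otimes X$, we get
\begin{align*}
\Delta\bC(\fh,\ft)&=\sum_{\fh=(\fh',\fh'')}\fh'\otimes\bC(\fh'',\ft)+\sum_{\ft=(\ft',\ft'')}\bC(\fh,\ft')\otimes\ft'',\\
\Delta\bU(\fh,\ft)&\equiv\sum_{\fh=(\fh',\fh'')}\fh'\otimes\bU(\fh'',\ft)+\sum_{\ft=(\ft',\ft'')}\bU(\fh,\ft')\otimes\ft''\pmod{\sS\otimes X\sS}.
\end{align*}
Therefore $\Delta I\subset I\otimes\sS_k+\sS_k\otimes(I+X\sS_k)$.
Both assertions follow, since $X$ is primitive.
\end{proof}

We use two structure theorems from \cite{MM}.
(Double all weights to match the sign conventions there.)
\begin{itemize}
\item Borel's theorem \cite[Theorem 7.11]{MM}: a connected commutative Hopf algebra over a perfect field of characteristic $p$, finite-dimensional in each weight, is isomorphic as a graded algebra to $\bigotimes_ik[y_i]/(y_i^{n_i})$ with $n_i\in\{p,p^2,\ldots,\infty\}$.
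An infinite exponent means that there is no relation.
\item The freeness theorem \cite[Theorem 4.7]{MM}: let $M$ be a connected comodule algebra over a connected Hopf algebra $H$, and suppose the induced map $M\to H$ is onto.
Then $M$ is a free module over its subalgebra $M^H$ of coinvariants.
\end{itemize}

\begin{proposition}\label{prop_ci}
Write $H=\bigotimes_ik[y_i]/(y_i^{n_i})$.
There are $m\le\infty$ and homogeneous polynomials $\phi_i$ such that
\begin{equation}\label{eqn_ci}
M\cong k[X,y_1,y_2,\ldots]/(X^m,\ y_i^{n_i}-X\phi_i).
\end{equation}
In each weight $w$, the number of variables in \eqref{eqn_ci} exceeds the number of relations by $a_w$.
\end{proposition}

\begin{proof}
We have $X\in M^H$, and the projection $M\to H$ kills $M^H_+$.
Hence $M^H_+M=XM$.
As $M$ is free over $M^H$, this forces $M^H_+=XM^H$.
So $M^H=k[X]/(X^m)$ for some $m\le\infty$.

Lift the $y_i$ to homogeneous elements of $M$.
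By freeness and the graded Nakayama lemma, the monomials $X^c\prod_iy_i^{c_i}$ with $c<m$ and $c_i<n_i$ form a $k$-basis of $M$.
For finite $n_i$ we have $y_i^{n_i}\in XM$, which defines $\phi_i$.
The right-hand side of \eqref{eqn_ci} is spanned by the same monomials, so \eqref{eqn_ci} holds.

Suppose there are $\nu_w$ variables and $r_w$ relations of weight $w$.
The basis gives $\Hilb(M)=\prod_w(1-x^w)^{r_w-\nu_w}$.
Since $\Hilb(M)=h_K(x)$ by Proposition \ref{prop_bundle}, comparison with \eqref{def_a} gives $\nu_w-r_w=a_w$.
\end{proof}

To pass to other presentations, we need a standard fact.

\begin{lemma}\label{lem_pres}
Let $\pi\colon P'\to M'$ be a surjection of connected graded algebras over a field, where $P'$ is a polynomial ring with $\nu_w<\infty$ variables of weight $w$.
Let $r_w$ be the number of minimal generators of $\ker\pi$ of weight $w$.
Then $\nu_w-r_w$ depends only on $M'$.
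\end{lemma}

\begin{proof}
Select variables whose images form a basis of $M'_+/(M'_+)^2$.
Subtract from each remaining variable a polynomial in the selected ones, so that it maps to zero.
Each remaining variable is now a minimal generator of $\ker\pi$, and deleting it lowers $\nu_w$ and $r_w$ by one.
We reach a presentation on minimal generators, and any two such presentations differ by a graded automorphism of the polynomial ring.
\end{proof}

\begin{corollary}\label{cor_count}
Suppose a graded polynomial ring over $k$ with $\nu_w<\infty$ variables of weight $w$ maps onto $M$.
Then the kernel has at most $\nu_w-a_w$ minimal generators of weight $w$.
\end{corollary}

\begin{proof}
This holds for \eqref{eqn_ci} by Proposition \ref{prop_ci}, and hence in general by Lemma \ref{lem_pres}.
\end{proof}

\section{Generators and equations for $\cE$}\label{sec_eq}

\subsection{Indecomposables}

We collect the facts about $\bbP^1$ that we need.

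\begin{lemma}\label{lem_P1}
Let $\cG,\cG'$ be globally generated coherent sheaves on $\bbP^1$.
\begin{enumerate}
\item[\textup{(1)}] $H^1(\cG)=H^1(\cG(-1))=0$.
\item[\textup{(2)}] If both are locally free, then $H^0(\cG)\otimes H^0(\cG')\to H^0(\cG\otimes\cG')$ is onto.
\item[\textup{(3)}] There is an exact sequence
\[
0\to H^0(\cG(-1))\otimes\cO(-1)\to H^0(\cG)\otimes\cO\to\cG\to0,
\]
whose first map is given by $s\mapsto(T_1s)\otimes T_0-(T_0s)\otimes T_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds for $\cO$, and so for quotients of its powers.
Part (2) follows by splitting both bundles into line bundles of nonnegative degree.
For (3), the kernel $\cK$ of the evaluation map is a vector bundle with $H^0(\cK)=H^1(\cK)=0$.
Hence $\cK=H^0(\cK(1))\otimes\cO(-1)$.
The Euler sequence $0\to\cG(-1)\to\cG^{2}\to\cG(1)\to0$ identifies $H^0(\cK(1))$ with $H^0(\cG(-1))$ by the stated formula.
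\end{proof}

For $w\ge1$, let $\cD_w$ be the image of the multiplication map
\[
\mu\colon\bigoplus_{0<i<w}\cE_i\otimes\cE_{w-i}\longrightarrow\cE_w,
\]
and let $\cQ_w=\cE_w/\cD_w$.
Both sheaves are globally generated.
The sheaf $\cQ_w$ has rank $a_w$ by Theorem \ref{thm_Lai}, but it may have torsion.

\begin{lemma}\label{lem_indec}
We have $H^0(\cQ_w)=\cZ_w^{(\Fq)}\big/\sum_{0<i<w}\cZ_i^{(\Fq)}\cZ_{w-i}^{(\Fq)}$.
\end{lemma}

\begin{proof}
Let $\cK\subset\ker\mu$ be generated by the local sections $f\otimes g-g\otimes f$ and $fg\otimes h-f\otimes gh$, where $f,g,h$ have positive weight.
It is a quotient of a sum of tensor products of the $\cE_i$, so it is globally generated.

In a polynomial ring, these elements span the kernel of multiplication.
Indeed, let $f,g$ be nonconstant monomials and let $Y$ be any variable dividing $fg$.
Modulo these elements, $f\otimes g$ equals $Y\otimes(fg/Y)$.
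By Theorem \ref{thm_Lai}, it follows that $\ker\mu/\cK$ is a torsion sheaf.

Thus $H^1(\ker\mu)=0$.
Together with Lemma \ref{lem_P1}(2), this shows that $H^0(\cD_w)=\sum_i\cZ_i^{(\Fq)}\cZ_{w-i}^{(\Fq)}$.
Since $H^1(\cD_w)=0$, the lemma follows.
\end{proof}

\subsection{The matrix}

Put $e_w'=\dim H^0(\cQ_w(-1))$; we will see that $e'_w=e_w$.
Lemma \ref{lem_P1}(3) gives $\dim H^0(\cQ_w)=a_w+e_w'$.
Choose MZVs $z_i$ whose classes form a basis of $H^0(\cQ_w)$ in each weight.
By Lemma \ref{lem_indec}, they generate $\cZ^{(\Fq)}$ minimally.
Sending $Y_i$ to $z_i$ gives surjections $P\to\cZ^{(\Fq)}$ and $P\otimes\cO\to\cE$.

Since $H^1(\cD_w(-1))=0$, a basis of $H^0(\cQ_w(-1))$ lifts to $H^0(\cE_w(-1))$.
List all these lifts as $s_1,s_2,\ldots$ in order of increasing weight.
The sections $T_0s_j$ and $T_1s_j$ belong to $\cZ^{(\Fq)}$.
Choose homogeneous $F_j,G_j\in P$ with
\[
F_j(z)=T_0s_j,\qquad G_j(z)=T_1s_j.
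\]
This defines the matrix \eqref{matrix}.
We have $G_j(z)=D_1F_j(z)$, and $f_j=T_0G_j-T_1F_j$ maps to zero in $\cE(1)$.

The following proposition is the main step.

\begin{proposition}\label{prop_eq}
We have $\cE=(P\otimes\cO)/(f_1,f_2,\ldots)$.
For every field $k\supset\Fq$ and every $(\alpha:\beta)\in\bbP^1(k)$, the elements $\alpha G_j-\beta F_j$ form a regular sequence in $P_k$.
\end{proposition}

\begin{proof}
Fix a closed point with local ring $O$ and residue field $k$, and trivialize $\cO(1)$ there.
Let $J$ be the kernel of $P\otimes O\to\cE\otimes O$.
Since $\cE$ is locally free, $J\otimes k$ is the kernel of $P_k\to M$.
By Corollary \ref{cor_count} and Nakayama's lemma, the $O$-module $(J/P_+J)_w$ is generated by at most $e_w'$ elements.

Taking the linear part of a polynomial gives a map
\[
(J/P_+J)_w\longrightarrow\ker\big(H^0(\cQ_w)\otimes O\to\cQ_w\otimes O\big).
\]
It is onto, because a linear form whose image is decomposable can be corrected by an element of $P_+^2\otimes O$.
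By Lemma \ref{lem_P1}(3), the target is free of rank $e_w'$, and the linear parts of the $f_j$ of weight $w$ form a basis.
The map is therefore an isomorphism.
So the $f_j$ generate $J/P_+J$, and hence $J$.
This proves the first assertion.

For the second, let $R_j$ be the quotient of $P_k$ by the first $j$ elements, of weights $w_1,\ldots,w_j$.
Put $h_j=\Hilb(R_j)\prod_{i\le j}(1-x^{w_i})^{-1}$.
Coefficientwise we have $h_j\ge h_{j-1}$, with equality exactly when the $j$-th element is a nonzerodivisor on $R_{j-1}$.
By the first assertion,
\[
\lim_jh_j=h_K(x)\prod_w(1-x^w)^{-e_w'}=\Hilb(P)=h_0.
\]
So equality holds at every step.
\end{proof}

\begin{corollary}\label{cor_e}
We have $e_w'=e_w$ for all $w$.
\end{corollary}

\begin{proof}
In each weight, the Koszul complex of the $f_j$ is a finite complex of vector bundles.
By Proposition \ref{prop_eq}, all its fibers are exact in positive degrees, so it resolves $\cE$.
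Its $i$-th term is a sum of copies of $P\otimes\cO(-i)$, one for each set of $i$ columns.
Put $\Lambda(y)=\prod_w(1-yx^w)^{e_w'}$.
Since $\chi(\cO(-i))=1-i$ and $H^1(\cE_w)=0$, taking Euler characteristics gives
\begin{equation}\label{eqn_euler}
\Hilb\big(\cZ^{(\Fq)}\big)=\Hilb(P)\big(\Lambda(1)-\Lambda'(1)\big)=h_K(x)\Big(1+\sum_{w\ge1}\frac{e_w'x^w}{1-x^w}\Big).
\end{equation}
By Theorems \ref{thm_K} and \ref{thm_HHLL}, the last sum equals the right-hand side of \eqref{def_e}.
\end{proof}

\section{The proof of Theorem \ref{thm_Fq}}\label{sec_Fq}

\begin{proof}[Proof of Theorem \ref{thm_Fq}]
The generators and columns were constructed and counted in Section \ref{sec_eq}.
Fix $N\ge q$.
Let $P'\subset P$ be generated by the variables of weight at most $N$, and let $n=\sum_{w\le N}e_w\ge1$.
Put $\cE'=(P'\otimes\cO)/(f_1,\ldots,f_n)$.

As $P$ is free over $P'$, the sequence $f_1,\ldots,f_n$ is regular in every fiber of $P'\otimes\cO$.
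Hence all fibers of $\cE'$ have the Hilbert series $\prod_{w\le N}(1-x^w)^{-a_w}$, and $\cE'$ is locally free.
Its fiber at $(1:D_1)$ maps onto $\cZ^{(K)}[N]$, which has the same Hilbert series by Theorem \ref{thm_Lai}.
Consequently, a polynomial $\Phi\in P'$ with $\Phi(z)=0$ maps to zero in $\cE'$.

We show that such a $\Phi$ lies in the ideal of minors.
Let $t=T_1/T_0$ and $\varphi_j=G_j-tF_j$.
On the two standard charts of $\bbP^1$ we obtain
\[
\Phi=\sum_{j\le n}b_j\varphi_j=\sum_{j\le n}b_j'\varphi_j,\qquad b_j\in P'[t],\quad b_j'\in t^{-1}P'[t^{-1}].
\]
The Koszul complex of the $\varphi_j$ over $P'[t^{\pm1}]$ is exact in positive degrees, because its fibers are.
So $b_j-b_j'=\sum_ic_{ij}\varphi_i$ for an alternating matrix $(c_{ij})$ over $P'[t^{\pm1}]$.
Let $c_{ij}^+$ be the part of $c_{ij}$ of nonnegative degree in $t$, and let $c_{ij}^\circ$ be its coefficient of $t^{-1}$.
Comparing the parts of nonnegative degree gives $b_j=\sum_i(c_{ij}^+\varphi_i-c_{ij}^\circ F_i)$.
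Both new matrices are alternating, so
\[
\Phi=-\sum_{i,j}c_{ij}^\circ F_i(G_j-tF_j)=-\sum_{i<j}c_{ij}^\circ(F_iG_j-F_jG_i).
\]
Conversely, every minor vanishes at $z$.
This proves the presentation in (2), and (1) follows by letting $N$ grow.

Over $\overline{\mathbb{F}}_q$, the zero set of the minors is the projection of the zero set of $f_1,\ldots,f_n$ in $\operatorname{Spec}P'\times\bbP^1$.
The latter has codimension $n$ in every fiber over $\bbP^1$.
So the ideal of minors has height at least $n-1$, which is the largest possible value for a $2\times n$ matrix.
In this case the Eagon--Northcott complex is a free resolution of the quotient, and the quotient is Cohen--Macaulay \cite{EN}, \cite[\S A2.6]{Eisenbud}.
Its dimension is $\dim P'-(n-1)=1+\sum_{w\le N}a_w$.

The resolution is minimal, since the entries of the matrix have positive weight.
For $i\ge1$, its $i$-th term has $i$ generators for each set of $i+1$ columns, in the total weight of those columns.
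Passing to the limit over $N$ proves (3).
\end{proof}

As an application, we count the $\Fq$-linear relations that do not come from lower weights by stuffle multiplication.

\begin{corollary}
Define $l_w$ by $\prod_w(1-x^w)^{-l_w}=(1-x)/(1-2x)$, and let $m_w$ be the number of unordered pairs of distinct columns of total weight $w$.
The ideal $\ker\LiA\subset\sS$ has exactly $l_w-a_w-e_w+m_w$ minimal generators of weight $w$.
\end{corollary}

\begin{proof}
The Hopf algebra $\sS$ is a domain.
By Borel's theorem it is a polynomial ring, and its Hilbert series shows that it has $l_w$ variables of weight $w$.
Apply Lemma \ref{lem_pres} to the surjections $\sS\to\cZ^{(\Fq)}$ and $P\to\cZ^{(\Fq)}$.
\end{proof}

\section{Reduction modulo a prime and the proof of Theorem \ref{thm_A}}\label{sec_v}

\subsection{Two divisibility properties}

Put $\fe_j=(q-1,q(q-1),\ldots,q^{j-1}(q-1))$.
The first identity below is the known evaluation of this Eulerian family; see \cite{Thakur2009,LT}.

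\begin{lemma}\label{lem_div}
For $j\ge1$ and every tuple $\fs$,
\[
\big(D_1\LiA(X)\big)^{(q^j-1)/(q-1)}=D_j\LiA(\fe_j),\qquad
\LiA(\fs)^{q^j}\in D_j^{\wt(\fs)}\cZ^{(\Fq)}.
\]
\end{lemma}

\begin{proof}
Let $c_j(n)=\ell_n/(D_j\ell_{n-j}^{q^j})$ for $n\ge j$, and $c_j(n)=0$ for $n<j$.
From $D_j=(\theta^{q^j}-\theta)D_{j-1}^q$ one checks that
\[
c_j(n+1)-c_j(n)=-\ell_n^{1-q}c_{j-1}(n)^q.
\]
By induction on $j$, $c_j(n)$ is the value of $(-1)^j(\fe_j)_{<n}$ at $u_i=1/\ell_i$.
For $n\ge j$ we also have the telescoping product $D_jc_j(n)=\prod_{i=0}^{j-1}\big(D_1c_1(n-i)\big)^{q^i}$.
Letting $n\to\infty$ gives the first identity.

For the second, shift every summation index by $j$:
\[
\LiA(\fs)^{q^j}=D_j^{\wt(\fs)}\sum_{n_1>\cdots>n_k\ge0}\ \prod_{i=1}^k\big(c_j(n_i)/\ell_{n_i}\big)^{s_i}.
\]
Up to sign, the last sum is the value of the quasi-symmetric series $\sum\prod_i\big(u_{n_i}(\fe_j)_{<n_i}\big)^{s_i}$.
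So it lies in $\cZ^{(\Fq)}$.
\end{proof}

\subsection{No relations below weight $|v|-1$}

Let $v$ be a prime of degree $d\ge2$, and let $k=A/v$.
By Proposition \ref{prop_bundle}, $M=\cZ^{(A)}/v\cZ^{(A)}$ is the fiber of $\cE$ at $(1:-L)$, where $L=\theta-\theta^q\in k^\times$.
We keep the notation $I$ and $H$ of Section \ref{sec_ci}.
Put
\[
\alpha_n=u_n^q,\qquad\beta_n=Lu_{n+1}X_{\le n}.
\]

\begin{lemma}\label{lem_power}
For every $i\ge1$ and every cut function $g$,
\[
\sum_n\alpha_n^i\,g(n)\equiv\sum_n\beta_n^i\,g(n)\pmod I.
\]
\end{lemma}

\begin{proof}
The case $i=1$ is the definition of $I$.
We first note that
\[
n\mapsto\sum_{m\le n}\alpha_m^i\,g(m)\qquad\text{and}\qquad n\mapsto\sum_{m\ge n}\beta_m^i\,g(m)
\]
are again cut functions.
To see this, take $g(m)=\fh_{>m}\ft_{\le m}$.
In the first sum, split the indices of $\fh_{>m}$ into those $>n$ and those in $(m,n]$.
In the second, split the indices of $(X^i*\ft)_{\le m}$ into those in $(n,m]$ and those $\le n$.

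Assume the lemma for $i$ and for $j$, and let $g,g'$ be cut functions.
Applying it first in the index $n$ and then in the index $m$, we get
\[
\sum_{n\ge m}\alpha_n^ig(n)\alpha_m^jg'(m)\equiv\sum_{n\ge m}\beta_n^ig(n)\alpha_m^jg'(m)\equiv\sum_{n\ge m}\beta_n^ig(n)\beta_m^jg'(m).
\]
By symmetry, the first and last sums are also congruent when taken over $m\ge n$.
They are congruent when taken over all pairs $(n,m)$, because $I$ is an ideal.
Adding the first two congruences and subtracting the third leaves the terms with $n=m$.
This is the lemma for $i+j$.
\end{proof}

\begin{proposition}\label{prop_good}
The presentation \eqref{eqn_ci} of $M$ has no relation of weight less than $|v|-1$.
\end{proposition}

\begin{proof}
We describe $H$ in low weights by a discrete analogue of Chen's reduced bar construction.
Let $\Omega=u\,k[u,\xi]$, where $\wt(u)=1$ and $\wt(\xi)=q-1$.
For $\omega\in k[u,\xi]$ write $\omega(n)=\omega(u_n,X_{<n})$.
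For $\omega_i\in\Omega$, define the \emph{bracket}
\[
\langle\omega_1,\ldots,\omega_r\rangle=\sum_{n_1>\cdots>n_r\ge0}\omega_1(n_1)\cdots\omega_r(n_r)\in\sS_k.
\]
Every tuple is a bracket.
Let $B=k[\sigma,\tau]$, where $\wt(\sigma)=q$ and $\wt(\tau)=q-1$.
For $f\in B_+$, put
\[
f^+=f(u^q,\xi+u^{q-1}),\qquad f^-=f(Lu\xi,\xi),\qquad\delta f=f^+-f^-\in\Omega.
\]
Then $f^+(n)=f(\alpha_n,X_{\le n})$, $f^-(n+1)=f(\beta_n,X_{\le n})$, and $f^-(0)=0$.

\medskip
\textbf{Step 1}: \emph{In $H$, a bracket with an entry $\delta f$ is a combination of shorter brackets.}
Write
\[
\langle\omega_1,\ldots,\omega_j,\delta f,\omega_{j+1},\ldots,\omega_r\rangle=\sum_{n\ge0}V(n)\,\delta f(n)\,W(n-1).
\]
Here $V(n)$ is the sum of $\prod_{i\le j}\omega_i(n_i)$ over $n_1>\cdots>n_j>n$, and $W(n)$ is the sum of $\prod_{i>j}\omega_i(n_i)$ over $n\ge n_{j+1}>\cdots>n_r\ge0$.
Both are cut functions; for $V$, use $X_{<n_i}=X_{(n,n_i)}+X_{\le n}$.
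By Lemma \ref{lem_power},
\[
\sum_{n\ge0}\big(f^+(n)-f^-(n+1)\big)V(n)W(n)\in I.
\]
Subtract this from the bracket and sum by parts.
The result is
\begin{align*}
&\sum_nf^-(n)\big(V(n-1)-V(n)\big)W(n-1)-\sum_nf^+(n)V(n)\big(W(n)-W(n-1)\big)\\
&\qquad+\lim_{n\to\infty}f^-(n+1)V(n)W(n),
\end{align*}
where the limit is coefficientwise.
The first sum is $\langle\omega_1,\ldots,\omega_jf^-,\ldots,\omega_r\rangle$, or zero if $j=0$.
The second is $\langle\omega_1,\ldots,f^+\omega_{j+1},\ldots,\omega_r\rangle$, or zero if $j=r$.
The limit is zero if $j>0$, and equals $f(0,X)\langle\omega_1,\ldots,\omega_r\rangle\in X\sS_k$ if $j=0$.

\medskip
\textbf{Step 2}: \emph{The map $\delta$ is injective on $B_w$ for $0<w<|v|-1$.}
Suppose $f=\sum c_{ij}\sigma^i\tau^j\in B_w$ is nonzero and $f^+=f^-$.
Substitute $u=1$ and $\xi=(\theta^q-y)/L$, with $y$ an indeterminate.
Then $f^-$ and $f^+$ become the two sides of
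\[
G(y):=\sum c_{ij}L^{-j}(\theta^q-y)^{i+j}=\sum c_{ij}L^{-j}(\theta-y)^j.
\]
This polynomial is nonzero, since $j$ determines $i$.
As $q(i+j)=w+j$, we obtain
\[
G(y^q)=(\theta-y)^wG(y).
\]
The elements $\theta^{q^i}\in k$ with $i\in\mathbb{Z}/d\mathbb{Z}$ are distinct.
Let $\mu_i$ be the order of $G$ at $\theta^{q^i}$.
Comparing orders gives $q\mu_1=\mu_0+w$, and $q\mu_{i+1}=\mu_i$ for $i\ne0$.
Hence $w=(q^d-1)\mu_0$, which is impossible in the stated range.

\medskip
\textbf{Step 3}: \emph{A basis of $H$ in weights less than $|v|-1$.}
Choose a homogeneous basis of a complement of $\delta B_+$ in $\Omega$.
By Step 1, the brackets in these basis elements span $H$.
By Step 2, in weights less than $|v|-1$ they are counted by
\[
\frac{1}{\Hilb(B)-\Hilb(\Omega)}=(1-x^{q-1})\Big(\frac1{1-x^q}-\frac{x}{1-x}\Big)^{-1}=(1-x^{q-1})h_K(x).
\]
On the other hand, $\dim H_w\ge d_w^{(K)}-d_{w-q+1}^{(K)}$, with equality exactly when $X\colon M_{w-q+1}\to M_w$ is injective.
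So, for $w<|v|-1$, these brackets form a basis of $H_w$ and this multiplication map is injective.
In particular, the relation $X^m$ in \eqref{eqn_ci} has weight at least $|v|-1$.

The coproduct of a quasi-symmetric series is obtained by splitting the variables into an upper and a lower block.
In a bracket, this adds $1\otimes X$ to the argument $\xi$ of each entry whose index lies in the upper block.
Hence in $H\otimes H$ the coproduct of a bracket is its deconcatenation.
It follows that, for $0<w<|v|-1$, the map $\omega\mapsto\langle\omega\rangle$ identifies $\Omega_w/\delta B_w$ with the space of primitive elements of $H_w$.

\medskip
\textbf{Step 4}: \emph{If $\eta\in H_w$, $\eta^p=0$ and $0<pw<|v|-1$, then $\eta=0$.}
Take a counterexample of minimal weight.
Since $k$ is perfect, the $p$-th power map is then injective on $H_i\otimes H_{w-i}$ for $0<i<w$.
From $(\Delta\eta)^p=0$ we see that $\eta$ is primitive, say $\eta=\langle\omega\rangle$.
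As $\eta^p=\langle\omega^p\rangle$, Step 3 gives $\omega^p\in\delta B_{pw}$.

Let $\Omega'\subset\Omega$ be spanned by the monomials $u^i\xi^j$ with $j<i$.
It is closed under multiplication.
For $i\ge1$, the term of highest $\xi$-degree in $\delta(\sigma^i\tau^j)$ is $-L^iu^i\xi^{i+j}$.
Therefore
\[
\Omega=\Omega'\oplus\delta(\sigma B),
\]
and we may assume $\omega\in\Omega'$.
If $q-1$ divides $w$, let $\epsilon_w$ be the component of $\delta(\tau^{w/(q-1)})$ in $\Omega'$; otherwise let $\epsilon_w=0$.
Then $\Omega'\cap\delta B_w=k\epsilon_w$.
Since $\delta(f^p)=(\delta f)^p$ and $p$ is prime to $q-1$, we have $\epsilon_{pw}=\epsilon_w^p$.
Thus $\omega^p\in k\epsilon_w^p$, so $\omega\in k\epsilon_w$ and $\eta=0$, a contradiction.

\medskip
Finally, if $n_i$ is finite, then $y_i^{n_i/p}$ is a nonzero element of $H$ whose $p$-th power vanishes.
By Step 4, the relation $y_i^{n_i}-X\phi_i$ has weight at least $|v|-1$.
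\end{proof}

\subsection{The proof of Theorem \ref{thm_A}}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Part (1) follows from Propositions \ref{prop_bundle} and \ref{prop_eq}.
For (2), write $\xi$ as an $A$-linear combination of the $\LiA(\fs)$ with $\fs\neq\emptyset$.
Then apply Lemma \ref{lem_div} with $j=\deg v$, noting that $v$ divides $D_j$.

We prove (3).
The ring $R$ is a localization of $A$, hence a principal ideal domain.
Suppose that every prime of norm at most $N+1$ is invertible in $R$, and let $w\le N$.
The $R$-module
\[
\cZ_w^{(R)}\Big/\sum_{0<i<w}\cZ_i^{(R)}\cZ_{w-i}^{(R)}
\]
has rank $a_w$.
A prime $v$ that is not invertible in $R$ has $|v|-1>N\ge q$, and so has degree at least $2$.
By Propositions \ref{prop_ci} and \ref{prop_good}, the reduction of this module modulo $v$ has dimension at most $a_w$.
So the module is free.
Lifting bases for all $w\le N$ gives $\sum_{w\le N}a_w$ generators of $\cZ^{(R)}[N]$.
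By Theorem \ref{thm_Lai} this number is the transcendence degree of $\cZ^{(K)}[N]$ over $K$, so they are algebraically independent.

Conversely, suppose that a prime $v$ with $|v|\le N+1$ is not invertible in $R$.
The quotient $\cZ^{(R)}[N]/(v)$ agrees with $\cZ^{(A)}/(v)$ in weights at most $N$.
There are no carry relations below weight $q$, so $\LiA(1)$ and $\LiA(X)$ are nonzero in it.
If $\deg v=1$, Lemma \ref{lem_div} gives $\LiA(1)^q\equiv0$, in weight $q\le N$.
If $\deg v\ge2$, then $v\nmid D_1$, and the same lemma gives $\LiA(X)^{(|v|-1)/(q-1)}\equiv0$, in weight $|v|-1\le N$.
In both cases the quotient has a nonzero nilpotent element, so $\cZ^{(R)}[N]$ is not a polynomial $R$-algebra.
\end{proof}

\end{document}
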